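\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\Q{{\mathbb{Q}}}
\def\D{{\mathcal{D}}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Mcat}{Mcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Msecat}{Msecat}
\DeclareMathOperator{\Hsecat}{Hsecat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\MTC}{MTC}
\DeclareMathOperator{\HTC}{HTC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gldim}{gl\,dim}
\def\id{{\mathrm{id}}}
\def\ev{{\mathrm{even}}}
\def\od{{\mathrm{odd}}}

\begin{document}

\title{Minimal topological complexity and Poincar\'e duality}
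\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite complex whose topological complexity equals its module category over a field satisfies Poincar\'e duality over that field. In particular, the equality $\TC_0(X)=\cat_0(X)$ forces rational Poincar\'e duality. For formal, coformal, and two-stage spaces, we show that this equality holds precisely when the rational homotopy is finite dimensional and concentrated in odd degrees. We also show that the module topological complexity of a simply connected Poincar\'e duality complex has the parity of its dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected CW complex. Its Lusternik-Schnirelmann category $\cat(X)$ and its topological complexity $\TC(X)$ \cite{Farber1} are the sectional categories, in the sense of Schwarz \cite{schwarz}, of the inclusion of a point and of the diagonal $X\to X\times X$. The diagonal $\Delta\colon X\to X^r$ gives the higher complexity $\TC_r(X)$ of Rudyak \cite{Rudyak}, with $\TC_2=\TC$. Restriction to $\{x\}\times X^{r-1}$ shows that
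$$\cat(X^{r-1})\leq \TC_r(X).$$
This paper is about the spaces for which this basic inequality is an equality.

Equality is known for connected Lie groups \cite{Farber2} and H-spaces \cite{LS}. For the rational invariants $\cat_0$ and $\TC_0$, it holds when $\pi_*(X)\otimes\Q$ is finite dimensional and concentrated in odd degrees \cite{JMP}. In the converse direction, Grant, Lupton, and Oprea \cite{GLO} treated the lowest value: a CW complex of finite type with $\TC(X)=1$ is an odd sphere up to homotopy. All the finite complexes on this list satisfy Poincar\'e duality, at least rationally. For H-spaces this is a theorem of Browder \cite{Browder}.

F\'elix, Halperin, and Lemaire \cite{FHL} and Carrasquel-Vera, Kahl, and Vandembroucq \cite{CKV} assume Poincar\'e duality in order to compare lower bounds for $\cat$ and $\TC$. Here we obtain Poincar\'e duality as a conclusion. For a field $k$, let $\Mcat(X;k)$ be the module category of $X$ over $k$, formed with modules over the chains on $\Omega X$ (see Section \ref{invariants}). It lies between the cup length of $X$ with arbitrary local coefficients over $k$ and $\cat(X)$. In Section \ref{main} we prove the following result, in which the fundamental group is arbitrary.

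\begin{thm}\label{Poincare}
Let $X$ be a connected finite CW complex and $k$ a field. If $\TC_r(X)=\Mcat(X^{r-1};k)$ for some $r\geq 2$, then $X$ is a Poincar\'e complex over $k$.
\end{thm}

In the remaining statements, $X$ is simply connected and $H^*(X;\Q)$ is finite dimensional. Hess' theorem \cite{Hess} turns Theorem \ref{Poincare} into a statement about category itself.

\begin{cor}\label{rational}
If $\TC_0(X)=\cat_0(X)$, then $H^*(X;\Q)$ is a Poincar\'e duality algebra.
\end{cor}

Among Poincar\'e duality spaces there is a further restriction. It comes from a general property of the module topological complexity $\MTC$ of \cite{mtc}, which satisfies $\cat_0\leq\MTC\leq\TC_0$.

\begin{thm}\label{parity}
If $H^*(X;\Q)$ is a Poincar\'e duality algebra of formal dimension $n$, then $\MTC(X)\equiv n \pmod 2$.
\end{thm}

Finally, we use duality to prove a converse of the result of \cite{JMP} quoted above. Write $L_X=\pi_*(\Omega X)\otimes\Q$ for the homotopy Lie algebra.

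\begin{thm}\label{odd}
Suppose that one of the following conditions holds:
\begin{enumerate}[\rm(a)]
\item the radical of $L_X$ has finite global dimension;
\item $\cat_0(X)$ is the rational cup length of $X$;
\item the minimal model of $X$ is two-stage.
\end{enumerate}
Then $\TC_0(X)=\cat_0(X)$ if and only if $\pi_*(X)\otimes\Q$ is finite dimensional and concentrated in odd degrees.
\end{thm}

Condition (a) holds for coformal spaces and whenever the radical is zero or evenly graded. Condition (b) holds for formal spaces, and (c) for compact homogeneous spaces and biquotients. We have not been able to decide whether these conditions can be omitted. The last three results are proved in Section \ref{application}.

Sectional category is normalized so that a fibration with a section has value $0$. Commutators and commutativity are graded. For rational homotopy theory we follow \cite{RHT}.

\section{Sectional category and its module approximations}

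\subsection{Known results}

For a fibration $p\colon E\to B$, let $j^mp$ denote the fiber join of $m+1$ copies of $p$. If $B$ is a CW complex, then $\secat(p)\leq m$ if and only if $j^mp$ has a section \cite{schwarz}. Other maps are tacitly replaced by fibrations.

One writes $\Msecat(p)\leq m$ if $A_{PL}(j^mp)$ has a retraction in the derived category of $A_{PL}(B)$-modules \cite{mtc}, and $\Hsecat(p)\leq m$ if $j^mp$ is injective in rational cohomology \cite{CKV}. For the inclusion of a point these numbers are $\Mcat(X)$ and the Toomer invariant $e_0(X)$. For the diagonal they are $\MTC(X)$ and $\HTC(X)$.

\begin{thm}\label{known}
Let $X$ be a simply connected CW complex of finite type with minimal model $(\Lambda V,d)$, and let $K$ be the kernel of the multiplication $\Lambda V\otimes\Lambda V\to\Lambda V$.
\begin{enumerate}[\rm(i)]
\item $\Mcat(X)=\cat_0(X)\leq\MTC(X)\leq\TC_0(X)$ \cite{Hess,mtc}.
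\item $e_0(X)$ is the least $m$ such that every cocycle in $\Lambda^{>m}V$ is exact in $\Lambda V$ \cite{FH}. Likewise, $\HTC(X)$ is the least $m$ such that every cocycle in $K^{m+1}$ is exact in $\Lambda V\otimes\Lambda V$ \cite[Theorem 8]{Carrasquel}.
\item If $H^*(X;\Q)$ is a Poincar\'e duality algebra, then $e_0(X)=\Mcat(X)$ \cite{FHL} and $\HTC(X)=\MTC(X)$ \cite{CKV}.
\end{enumerate}
\end{thm}

\subsection{Local systems of complexes}

Fix a field $k$. Let $\D(B)$ be the homotopy category of functors from the $\infty$-groupoid of $B$ to complexes over $k$. For connected $B$, this is the derived category of $C_*(\Omega B;k)$-modules. It is triangulated, and it is symmetric monoidal under the fiberwise tensor product, with unit the constant system $k$. We put $H^i(B;M)=\Hom_{\D(B)}(k,M[i])$.

We use the following standard facts; see \cite{ABG,HKK}. A map $f\colon B\to B'$ gives a monoidal functor $f^*$ with a left adjoint $f_!$. We denote the unit of the adjunction by $\eta$. The functors $f_!$ satisfy base change for homotopy pullbacks. In particular, the fibers of $f_!k$ are the chain complexes of the homotopy fibers of $f$. The natural morphisms
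$$f_!(M\otimes f^*M')\to f_!M\otimes M',\qquad (f\times f')_!(M\boxtimes M')\to f_!M\boxtimes f'_!M'$$
adjoint to $\eta\otimes\id$ and $\eta\boxtimes\eta$ are isomorphisms. The first is the \emph{projection formula}.

If $B$ is a finite complex, the cochain functor $\RHom(k,-)$ is a finite homotopy limit. It therefore commutes with homotopy colimits and with tensoring by a constant complex. Applying this in each variable, we see that the cross product
\begin{equation}\label{Kunneth}
H^*(B;M)\otimes H^*(B';M')\to H^*(B\times B';M\boxtimes M')
\end{equation}
is an isomorphism for finite complexes $B$ and $B'$.

\subsection{The invariant $\Msecat(-;k)$}\label{invariants}

A fibration $p\colon E\to B$ determines an exact triangle
$$p_!k\longrightarrow k\stackrel{v_p}{\longrightarrow} C_p$$
in $\D(B)$. The class $v_p\in H^0(B;C_p)$ is a chain-level form of the Berstein-Schwarz class \cite{DR} and of the canonical class of Costa and Farber \cite{CF}.

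\begin{defin}
$\Msecat(p;k)$ is the least $m$ such that the tensor power $v_p^{m+1}\colon k\to C_p^{\otimes(m+1)}$ is zero. We write $\Mcat(X;k)$ when $p$ is the inclusion of a point in $X$, and $\MTC_r(X;k)$ when $p$ is the diagonal $X\to X^r$.
\end{defin}

If $j$ is the join of $p$ and $p'$, then $j_!k$ is the homotopy pushout of $p_!k\leftarrow p_!k\otimes p'_!k\to p'_!k$, so that $v_j=v_p\otimes v_{p'}$. Thus $\Msecat(p;k)\leq m$ if and only if $(j^mp)_!k\to k$ has a section. The functor $\RHom(-,k)$ turns such a section into a retraction of $C^*(j^mp;k)$ in the derived category of $C^*(B;k)$-modules. Since $C^*(-;\Q)$ and $A_{PL}$ are naturally quasi-isomorphic as differential algebras \cite[\S 10]{RHT}, we obtain
\begin{equation}\label{compare}
\Msecat(p;k)\leq\secat(p),\qquad \Msecat(p)\leq\Msecat(p;\Q).
\end{equation}
A class $a\colon k\to M[i]$ with $p^*a=0$ factors through $v_p$. Hence $\Msecat(p;k)$ bounds the length of nonzero cup products of such classes. Finally, $v_p$ is natural under pullback, and so
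\begin{equation}\label{chain}
\Mcat(X^{r-1};k)\leq\MTC_r(X;k)\leq\TC_r(X).
\end{equation}

\section{Classes supported on the diagonal}\label{main}

\subsection{Poincar\'e complexes over a field}

Let $X$ be a connected finite complex. We call $X$ a \emph{Poincar\'e complex over $k$} if there are a local system $\mathcal O$ of one-dimensional $k$-vector spaces and a class $[X]\in H_n(X;\mathcal O)$ such that
$$-\cap[X]\colon H^i(X;M)\to H_{n-i}(X;\mathcal O\otimes M)$$
is an isomorphism for all $i$ and all local systems $M$ of $k$-vector spaces. If $X$ is simply connected, this says that $H^*(X;k)$ is a Poincar\'e duality algebra.

Choose a point $x\colon *\to X$ and put
$$R=x_!k,\qquad D=H^*(X;R).$$
The next criterion is the $k$-linear form of a theorem of Klein \cite{Klein}; see also \cite{HKK}.

\begin{prop}\label{Klein}
If $D$ is one-dimensional, then $X$ is a Poincar\'e complex over $k$.
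\end{prop}

\begin{proof}
The cochain functor is $k$-linear and preserves homotopy colimits, so it is determined by its values on the objects $y_!k$, $y\in X$. These values form a local system $\mathbb D$, and there is a natural isomorphism $H^i(X;M)\cong H_{-i}(X;\mathbb D\otimes M)$ for $M\in\D(X)$. The fibers of $\mathbb D$ have cohomology $D$. If $D$ is one-dimensional and lies in degree $n$, then $\mathbb D=\mathcal O[-n]$ with $\mathcal O$ as above. By naturality, the isomorphism is the cap product with the image of $1\in H^0(X;k)$.
\end{proof}

\subsection{Proof of Theorem \ref{Poincare}}

By \eqref{chain}, the hypothesis implies
\begin{equation}\label{hyp}
\MTC_r(X;k)=\Mcat(X^{r-1};k),
\end{equation}
and this is all we shall use. Call this number $c$, and write $v=v_\Delta$ and $C=C_\Delta$. Consider the exact triangle
$$\Delta_!k\otimes C^{\otimes c}\longrightarrow C^{\otimes c}\stackrel{v\otimes\id}{\longrightarrow}C^{\otimes(c+1)}.$$
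Its first term is $\Delta_!N$, where $N=\Delta^*C^{\otimes c}$. Since $v^{c+1}=0$, the class $v^c$ lifts to a class $\theta\in H^0(X^r;\Delta_!N)$. The restriction of $v^c$ to $\{x\}\times X^{r-1}$ is nonzero because $\Mcat(X^{r-1};k)=c$. Hence the restriction of $\theta$ is nonzero as well. Theorem \ref{Poincare} now follows from Proposition \ref{Klein} and the next result. It is a chain-level relative of Farrell's theorem on finite dimensional invariant subspaces of $H^*(G;kG)$ \cite{Farrell}.

\begin{thm}\label{diagonal}
Let $X$ be a connected finite complex, $r\geq2$, and $N\in\D(X)$. Suppose that a class $\theta\in H^0(X^r;\Delta_!N)$ has nonzero restriction to $\{x\}\times X^{r-1}$. Then $D$ is one-dimensional.
\end{thm}

\begin{proof}
The idea is that a class supported on the diagonal has the same product with $g\in D$, whichever factor $g$ is pulled back from. We first identify the coefficient systems involved.

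Put $T=\Delta_!N$ and $W=x^*N$. Let $z\in X^r$ and $z'\in X^{r-1}$ be the points with all coordinates equal to $x$. The units of adjunction give morphisms $e\colon k\to x^*R$ and $t\colon W\to x^*\Delta^*\Delta_!N=z^*T$. We identify $z_!W$ with $R^{\boxtimes r}\otimes W$ by the isomorphism adjoint to $e^{\otimes r}\otimes\id$, and similarly for $z'$. By \eqref{Kunneth},
$$H^*(X^r;z_!W)=D^{\otimes r}\otimes H(W),\qquad H^*(X^{r-1};z'_!W)=D^{\otimes(r-1)}\otimes H(W).$$

For $i=1,2$, let $\pi_i\colon X^r\to X$ be the $i$th projection, and let $\iota_i\colon X^{r-1}\to X^r$ insert $x$ in position $i$. As $\pi_i\Delta=\id$, the homotopy pullback of $\Delta$ and $\iota_i$ is a point. By base change, the morphism
$$\alpha_i\colon z'_!W\to\iota_i^*T$$
adjoint to $t$ is an isomorphism. Set
$$\theta_i=\alpha_i^{-1}\circ\iota_i^*\theta\ \in\ D^{\otimes(r-1)}\otimes H(W).$$
By hypothesis $\theta_1\neq0$. In particular $D\neq0$.

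Base change also gives $\pi_i^*R\cong(\iota_i)_!k$. By the projection formula, the morphism
$$\beta_i^M\colon(\iota_i)_!\iota_i^*M\to M\otimes\pi_i^*R$$
adjoint to $\id\otimes e$ is therefore an isomorphism, natural in $M\in\D(X^r)$. We get an isomorphism
$$\gamma_i=\beta_i^T\circ(\iota_i)_!\alpha_i\colon z_!W\to T\otimes\pi_i^*R,$$
whose adjoint is $t\otimes e\colon W\to z^*T\otimes x^*R$.

Now let $g\in D$ be homogeneous and nonzero. Omitting shifts from the notation, we regard it as a morphism $k\to R$ and define
$$y_i=\gamma_i^{-1}\circ(\theta\otimes\pi_i^*g)\ \in\ D^{\otimes r}\otimes H(W).$$
We compute $y_i$ in two ways.

First, let $\rho_i\colon\Delta_!(N\otimes R)\to T\otimes\pi_i^*R$ and $\kappa\colon x_!W\to N\otimes R$ be the isomorphisms of the projection formula. The composite $\rho_i\circ\Delta_!\kappa$ has adjoint $t\otimes e$, so it equals $\gamma_i$. Naturality of the projection formula and the identity $\Delta^*\pi_i^*g=g$ give $\id_T\otimes\pi_i^*g=\rho_i\circ\Delta_!(\id_N\otimes g)$. Consequently
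$$y_i=(\Delta_!\kappa)^{-1}\circ\Delta_!(\id_N\otimes g)\circ\theta,$$
and so $y_1=y_2$.

Second, naturality of $\beta_i$ with respect to $\theta\colon k\to T$ gives
$$y_i=(\iota_i)_!(\theta_i)\circ(\beta_i^k)^{-1}\circ\pi_i^*g.$$
The functor $(\iota_i)_!$ is the external product with $R$ in position $i$. Hence $y_i$ is obtained from $\theta_i$ by inserting $g$ as the $i$th tensor factor, with the usual signs.

For a tensor $y\in D\otimes E$, let $s(y)$ be the smallest subspace $D'\subset D$ with $y\in D'\otimes E$. We apply this to the first tensor factor. Since $\theta_1\neq0$, we have $s(y_1)=k\cdot g$. Since $g\neq0$, we have $s(y_2)=s(\theta_2)$. Thus $k\cdot g=s(\theta_2)$, and the right-hand side does not depend on $g$. It follows that $\dim D=1$.
\end{proof}

If $X$ is an H-space, the shear map identifies the diagonal with the inclusion of $X\times\{x\}$ in $X\times X$, which is a pullback of $x\colon *\to X$. So \eqref{hyp} holds for $r=2$ and every $k$, and the argument recovers Browder's theorem with field coefficients.

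\section{Application to rational topological complexity}\label{application}

From now on $k=\Q$, and $X$ is simply connected with finite dimensional rational cohomology. Since only the rational homotopy type matters, we assume that $X$ is a finite complex. We denote its minimal model by $(\Lambda V,d)$ and write $d=d_2+d_3+\cdots$ with $d_j(V)\subset\Lambda^jV$. The ideal $K$ is generated by the elements $\bar v=1\otimes v-v\otimes1$, $v\in V$.

\subsection{Duality and parity}

\begin{proof}[Proof of Corollary \ref{rational}]
Let $X\to X_0$ be a rationalization. Since $\Omega X\to\Omega X_0$ is a rational homology equivalence, the class $v_\Delta$ of $X_0$ pulls back to that of $X$. With Theorem \ref{known}(i), \eqref{compare}, and \eqref{chain}, this gives
$$\cat_0(X)\leq\Mcat(X;\Q)\leq\MTC_2(X;\Q)\leq\MTC_2(X_0;\Q)\leq\TC_0(X).$$
If the two ends agree, then \eqref{hyp} holds, and $X$ is a Poincar\'e complex over $\Q$.
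\end{proof}

\begin{ex}
Let $M$ have minimal model $(\Lambda U,d)$ with $U$ oddly graded of dimension $p\geq2$, so that $\cat_0(M)=p$. Let $X$ be obtained by removing the top rational cell. It has the model $B=\Lambda U/\Lambda^pU$. We claim that $\TC_0(X)=p$.

The socle of $H^*(X)$ is dual to the space of indecomposables of $H^*(M)$. This space has dimension at least $2$, because the first two generators of $U$ are cocycles. So $X$ fails Poincar\'e duality, and Corollary \ref{rational} gives $\TC_0(X)\geq\cat_0(X)+1\geq\cat_0(M)=p$. On the other hand, the kernel of $B\otimes B\to B$ is generated by $p$ elements of odd degree. Hence the quasi-isomorphism $\Lambda V\otimes\Lambda V\to B\otimes B$ kills $K^{p+1}$, and $\TC_0(X)\leq p$ by \cite{JMP}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{parity}]
Let $m=\MTC(X)$. By Theorem \ref{known}, some nonzero class is represented in $K^m$, and none is represented in $K^{m+1}$. Since $K^m$ is an ideal, Poincar\'e duality yields a cocycle $z\in K^m$ representing $\Omega\otimes\Omega$, where $\Omega\in H^n(X)$ is the fundamental class.

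Let $\tau$ interchange the factors of $\Lambda V\otimes\Lambda V$. It is the identity modulo $K$ and sends $\bar v$ to $-\bar v$. So it acts on $K^m/K^{m+1}$ by $(-1)^m$. It acts on $\Omega\otimes\Omega$ by $(-1)^n$. If $m+n$ were odd, then $z+(-1)^n\tau z$ would lie in $K^{m+1}$ and represent $2\,\Omega\otimes\Omega\neq0$, a contradiction.
\end{proof}

\subsection{A differential operator on the minimal model}\label{operator}

Choose a homogeneous basis $(v_i)$ of $V$, and let $\partial_i$ be the derivation of $\Lambda V$ with $\partial_i(v_j)=\delta_{ij}$. The $\partial_i$ generate a free commutative graded algebra of operators. An element of word length $c$ in this algebra will be called a \emph{constant operator of order $c$}. For $z\in\Lambda V$, we write $z_j$ for its component in $\Lambda^jV$.

Suppose that $\TC_0(X)=\cat_0(X)=c\geq1$. By Corollary \ref{rational}, $H^*(X)$ is a Poincar\'e duality algebra, of formal dimension $n$, say. By Theorem \ref{known}, $e_0(X)=\HTC(X)=c$. Some nonzero class, and hence by duality the fundamental class, is then represented in $\Lambda^{\geq c}V$. Let $\omega\in\Lambda^{\geq c}V$ be any cocycle representing a fundamental class.

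\begin{prop}\label{S}
There is a constant operator $S$ of order $c$ and degree $-n$ such that
\begin{enumerate}[\rm(i)]
\item $S(\omega_c)=1$;
\item $[d_2,S]=0$;
\item $S(z_{c+1})=0$ for every cocycle $z\in\Lambda^{>c}V$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=\Lambda V$ and $F=(A\otimes A)/K^{c+1}$, an $A$-module through the first factor. Each quotient $K^j/K^{j+1}=A\otimes\Lambda^j\bar V$ has a differential with coefficients in $A^{\geq2}$ and is therefore semifree. Hence $F$ is semifree.

As $\HTC(X)=c$, the cocycle $\omega\otimes\omega$ is not exact in $F$. Choose a linear form on $F$, of degree $-2n$, that vanishes on coboundaries but not on $\omega\otimes\omega$. Its adjoint is a morphism of differential $A$-modules $\Psi\colon F\to\Hom(A,\Q)$. The cocycle $\Psi(1\otimes\omega)$ is nonzero on $\omega$, so it is not exact. As in \cite{CKV}, we use the quasi-isomorphism of $A$-modules $A\to\Hom(A,\Q)$ of degree $-n$ given by Poincar\'e duality. Since $F$ is semifree, $\Psi$ lifts through it, up to homotopy, to a morphism $\psi\colon F\to A$ of degree $-n$.

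Define $P\colon A\to A$ by $P(a)=\psi(1\otimes a)$. Then $[d,P]=0$, and $P(\omega)\in A^0=\Q$ is nonzero. We rescale so that $P(\omega)=1$. For a monomial $a=w_1\cdots w_j$ with $w_i\in V$, substituting $1\otimes w_i=\bar w_i+w_i\otimes1$ gives
$$P(a)=\sum_{|I|\leq c}\varepsilon_I\,\psi(\bar w_I)\,w_{I'}.$$
Here $I\subset\{1,\dots,j\}$ has complement $I'$, subscripts denote ordered products, and $\varepsilon_I$ is the Koszul sign. Thus $P$ lowers word length by at most $c$. Let $S$ be the component that lowers it by exactly $c$. This is the contraction with the linear form on $\Lambda^cV$ given by the constant term of $\psi$. That form is supported in degree $n$, so $S$ is a constant operator of order $c$.

Statement (i) follows from $P(\omega)=1$, and (ii) is the lowest component of $[d,P]=0$. A cocycle $z\in\Lambda^{>c}V$ is exact, so $P(z)$ is exact and hence decomposable. Its linear part is $S(z_{c+1})$, which proves (iii).
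\end{proof}

Recall that $(\Lambda V,d_2)$ is the cochain algebra $C^*(L)$ of $L=L_X$. Each $a\in L$ corresponds to a linear combination $\partial_a$ of the $\partial_i$, and $L_\ev$ is dual to $V^\od$. The derivation $\vartheta_a=[d_2,\partial_a]$ preserves $V$ and satisfies $[\vartheta_a,\partial_b]=\pm\partial_{[a,b]}$.

Regard elements of $V$ as multiplication operators. Let $J\subset L$ be the graded subspace for which $\partial_J$ is spanned by the commutators
$$[\cdots[[S,w_1],w_2],\dots,w_{c-1}],\qquad w_i\in V.$$

\begin{lem}\label{ideal}
$J$ is a finite dimensional ideal of $L$, and $S$ is a polynomial in $\partial_J$.
\end{lem}

\begin{proof}
The commutators are the partial derivatives of order $c-1$ of the polynomial $S$. So $\partial_J$ is finite dimensional and $S$ is a polynomial in it. Since $S$ commutes with $d_2$ and $\partial_a$, it commutes with $\vartheta_a$. Moreover $[\vartheta_a,w]=\vartheta_a(w)\in V$ for $w\in V$. By the Jacobi identity, $[\vartheta_a,\partial_J]\subset\partial_J$.
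\end{proof}

The next lemma will be used to exclude generators of even degree.

\begin{lem}\label{Euler}
Let $U=U_0\oplus U_1$ be a finite dimensional graded vector space with $U_1$ oddly graded. Let $S'$ be a constant operator on $\Lambda U$ of order $m\geq\dim U^\od$. Suppose that $w\in\Lambda^jU_0\otimes\Lambda^{m-j}U_1$ satisfies $S'(w)\neq0$ and $S'(uw)=0$ for all $u\in U_0$. Then $U^\ev=0$.
\end{lem}

\begin{proof}
Let $(u_i)$ be a homogeneous basis of $U_0$, with dual derivations $\partial_i$ vanishing on $U_1$. Euler's formula gives
$$\sum_i(-1)^{|u_i|}\partial_i(u_iw)=(\dim U_0^\ev-\dim U_0^\od+j)\,w.$$
We may assume that $S'$ and $w$ are homogeneous, as they are in our applications. Then $S'$ commutes with each $\partial_i$ and so kills the left-hand side. Hence the scalar on the right is zero. But $j\geq m-\dim U_1\geq\dim U_0^\od$, so $U_0^\ev=0$.
\end{proof}

\subsection{Proof of Theorem \ref{odd}}

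If $V$ is finite dimensional and oddly graded, then $\TC_0(X)=\cat_0(X)=\dim V$ by \cite{JMP}. For the converse, suppose that $\TC_0(X)=\cat_0(X)=c$. The case $c=0$ is trivial, so we may use the notation of Section \ref{operator}.

For a positively graded Lie algebra $E$ of finite type, $\depth E$ is the least $i$ with $\Ext^i_{UE}(\Q,UE)\neq0$, and $\gldim E$ is the supremum of the word lengths in which $H(C^*(E))\neq0$. We need the following facts from \cite{FHJLT} and \cite[\S\S 35, 36]{RHT}.
\begin{enumerate}[(D1)]
\item $\depth L_X\leq\cat_0(X)$. If equality holds, then $\gldim L_X=\cat_0(X)$.
\item Depth does not increase on passing to an ideal. Global dimension does not increase on passing to a subalgebra.
\item If $E$ is finite dimensional, then $\Ext_{UE}(\Q,UE)$ is one-dimensional and $\depth E=\dim E_\ev$.
\end{enumerate}
If $E$ is finite dimensional and $g=\gldim E$ is finite, the minimal resolution of $\Q$ shows that $\Ext^g_{UE}(\Q,UE)\neq0$. By (D3), in this case
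\begin{equation}\label{gldim}
\gldim E=\dim E_\ev.
\end{equation}

\begin{prop}\label{large}
If $\dim J_\ev\geq c$, then $V$ is finite dimensional and oddly graded.
\end{prop}

\begin{proof}
By (D1)--(D3), $c\leq\dim J_\ev\leq\depth L\leq c$, and so $\gldim L=c$. A nonzero homogeneous $a\in L_\od$ then satisfies $[a,a]\neq0$, since otherwise $\Q a$ would be a subalgebra of infinite global dimension. For homogeneous $b\in L_\ev$, apply \eqref{gldim} to the subalgebra $J+\Q b$. Its even part has dimension at most $c$, so $b\in J$. Thus $L_\ev=J_\ev$ has dimension $c$. As squares of odd elements are nonzero, $L_\od$ is bounded in degree. Hence $L$ is finite dimensional.

Put $I_1=L_\od$ and $I_{j+1}=[I_1,I_j]$, so that $[I_i,I_j]\subset I_{i+j}$. We claim that $I_3=0$. Otherwise, let $l\geq3$ be the largest odd number with $I_l\neq0$. Then $I_j=0$ for all $j\geq l+2$. A nonzero homogeneous $a\in I_l$ has odd degree and satisfies $[a,a]\in I_{2l}=0$, which is impossible.

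It follows that $I=I_1\oplus I_2$ is an ideal of $L$ in which $I_2$ is central. Let $Z\subset V$ be its annihilator. Then $Z$ is oddly graded and $d_2Z\subset\Lambda^2Z$. Let $s=\dim Z$, and let $\zeta$ generate $\Lambda^sZ$. The quotient
$$(\Lambda U,d_2)=(\Lambda V,d_2)/(Z)=C^*(I)$$
satisfies $d_2U^\ev=0$ and $d_2U^\od\subset\Lambda^2U^\ev$. Moreover $\dim U^\od=c-s$. By \eqref{gldim}, its cohomology vanishes in word lengths greater than $c-s$.

Filter $(\Lambda V,d_2)$ by the powers of the ideal $(Z)$. The quotients are the complexes $\Lambda^jZ\otimes(\Lambda U,d_2)$, and for $j<s$ they have no cohomology in total word length $c$. So the $d_2$-cocycle $\omega_c$ is $d_2$-cohomologous to $\zeta\omega'$ for some cocycle $\omega'\in\Lambda^{c-s}U$. By Proposition \ref{S}(i) and (ii), $S(\zeta\omega')=1$.

Define $S'\colon\Lambda U\to\Lambda U$ by $S'(a)=S(\zeta a)\bmod(Z)$. This is a constant operator of order $c-s$. It commutes with $d_2$, being a composite of three maps that do. Every cocycle in $\Lambda^{c-s+1}U$ is exact, so $S'$ sends it to a coboundary of word length $1$, that is, to zero. Decompose $\omega'$ according to word length in $U^\od$. Each component is a cocycle, and one of them, $w$, satisfies $S'(w)\neq0$. For $u\in U^\ev$ the product $uw$ is a cocycle, so $S'(uw)=0$. Lemma \ref{Euler}, with $U_0=U^\ev$, gives $U^\ev=0$. This means that $L_\od=0$.
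\end{proof}

We now treat the three conditions of the theorem.

\smallskip
(a) The finite dimensional ideal $J$ is nilpotent, so it lies in the radical and has finite global dimension. By Lemma \ref{ideal}, $S$ induces an operator on the quotient $C^*(J)$ of $(\Lambda V,d_2)$. This operator commutes with the differential and sends the image of $\omega_c$ to $1$. That image is therefore a non-exact cocycle of word length $c$. By \eqref{gldim}, $\dim J_\ev\geq c$, and Proposition \ref{large} applies.

\smallskip
(b) A nonzero cup product of maximal length lies in degree $n$. So we may take for $\omega$ a product of $c$ homogeneous cocycles of positive degree. Let $w_1,\dots,w_c$ be their linear parts, and let $U$ be the span of the $w_i$. Then $S(w_1\cdots w_c)=1$. Every monomial of length $c+1$ in the $w_i$ has the form $z_{c+1}$ for a cocycle $z\in\Lambda^{>c}V$, so $S(\Lambda^{c+1}U)=0$.

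Thus the restriction of $S$ to $\Lambda U$ is a nonzero element of word length $c$ in the free commutative graded algebra on the dual of $U$, and its product with every generator is zero. This forces $U$ to be oddly graded of dimension $c$. The iterated commutator of $S$ with all the $w_j$, $j\neq i$, is a derivation of odd degree in $\partial_J$. It takes the value $\pm1$ on $w_i$ and vanishes on the other $w_j$. Hence $\dim J_\ev\geq c$, and Proposition \ref{large} applies again.

\smallskip
(c) Here $V=V_0\oplus V_1$ with $dV_0=0$ and $dV_1\subset\Lambda V_0$. The space $V_0$ injects into $H^*(X)$, so it is finite dimensional. The derivations dual to $V_1$ commute with $d$ and therefore define Gottlieb elements. By F\'elix and Halperin \cite{FH}, the rational Gottlieb groups of $X$ lie in odd degrees and have total dimension at most $c$. So $V$ is finite dimensional and $V_1$ is oddly graded. By (D1) and (D3), $c\geq\dim V^\od$.

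The components of $\omega$ with respect to word length in $V_1$ are cocycles in $\Lambda^{\geq c}V$. One of them, $\omega'$, satisfies $S(\omega'_c)\neq0$. For $v\in V_0$, the product $v\omega'$ is a cocycle, so $S(v\omega'_c)=0$ by Proposition \ref{S}(iii). Lemma \ref{Euler} gives $V^\ev=0$. \qed

\medskip
One consequence needs none of the three conditions.

\begin{cor}
Unless $\pi_*(X)\otimes\Q$ is finite dimensional and concentrated in odd degrees, $\TC_0(X)>\depth L_X$.
\end{cor}

\begin{proof}
If $\TC_0(X)\leq\depth L_X$, then (D1) gives $\TC_0(X)=\cat_0(X)=\gldim L_X$. So condition (a) holds.
\end{proof}

The classification of the spaces with $\TC_0(X)=\cat_0(X)$ remains incomplete. If such a space is not among those of \cite{JMP}, then by the results above
\begin{itemize}
\item[-] it satisfies Poincar\'e duality, with formal dimension congruent to $\cat_0(X)$ modulo $2$;
\item[-] its rational category exceeds its cup length, and its minimal model is not two-stage;
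\item[-] its homotopy Lie algebra has a finite dimensional ideal of infinite global dimension.
\end{itemize}
Whether a space of this kind exists is left open.

\end{document}
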